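\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\field}{{\bf F}}
\newcommand{\hilb}{{\mathcal H}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fb}{{\mathfrak b}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\td}{td}

\title[Noether numbers]{The Noether numbers for regular\\ representations of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best possible bound for the Noether number of a modular representation of a group of order $p^r$, in terms of $p^r$ and the dimension of the fixed space. For odd $p$, every such group attains the bound on its free modules, and so its regular representation has Noether number $r(p^r-p^{r-1})+(p-2)(p^r-1)/(p-1)$. We also improve Symonds' bound $\dim(V)(|G|-1)$ for arbitrary finite groups.
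\end{abstract}

\maketitle

\section{Introduction}

Consider a finite group $G$, a field $\field$ and a non-zero finite dimensional $\field G$-module $V$. The group acts on the polynomial algebra $S:=\field[V]$, and the {\it Noether number} $\beta(V)$ is the largest degree of an indecomposable element of the ring of invariants $S^G$. If $|G|$ is invertible in $\field$, then $\beta(V)\leq|G|$ by the work of Noether \cite{noether}, Fleischmann \cite{fl} and Fogarty \cite{fogarty}. In the modular case, Richman \cite{richman} showed that no bound can depend on $|G|$ alone. Symonds \cite{sy-reg} proved that $\beta(V)\leq n(|G|-1)$ when $n:=\dim(V)>1$ and $|G|>1$, and G\"obel \cite{goebel} proved that $\beta(V)\leq\max\{n,\binom n2\}$ for permutation representations. For the regular representation, both bounds are quadratic in $|G|$.

Exact values in the modular case are scarce. Fleischmann, Sezer, Shank \& Woodcock \cite{fssw} found them for the cyclic group of order $p$ in characteristic $p$. In particular, a sum of $k$ non-trivial indecomposables, one of which has dimension greater than three, has Noether number $k(p-1)+p-2$. Shank \& Wehlau \cite{sw} treated the indecomposable of dimension $p+1$ for the cyclic group of order $p^2$, and Sezer \& Shank \cite{klein} treated indecomposables for the Klein four group. Neusel \& Sezer \cite{ns} gave upper bounds for the indecomposables of the cyclic group of order $p^2$. For the regular representation of the cyclic group of order $p^r$, Sezer \cite{sezer} gave an upper bound which grows like $r^2p^r$. The lower bounds of \cite{fssw} rely on the monotonicity of $\beta$ on submodules, and Anwar \cite{anwar} has recently shown that this fails for the dihedral group of order eight. Here we extend the formula $k(p-1)+p-2$ to all $p$-groups.

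From now on, $\field$ has characteristic $p>0$ and $P$ is a group of order $q=p^r>1$. When $P$ is cyclic, $V_n$ denotes the indecomposable $\field P$-module of dimension $n\leq q$. Define
$$t(q,k):=kr\left(q-\frac qp\right)+(p-2)\,\frac{q-1}{p-1}.$$
Put $b(q,k):=t(q,k)$, except that $b(q,1):=t(q,1)+\lceil q/4\rceil$ when $p=2$.

\begin{theorem}\label{main}
Suppose that $V$ is an $\field P$-module and $k:=\dim(V^P)$. Then
$$\beta(V)\leq b(q,k).$$
Equality holds in each of the following cases.\\
(a) The prime $p$ is odd and $V$ is free.\\
(b) The group $P$ is cyclic and $V=V_{n_1}\oplus\cdots\oplus V_{n_k}$, where $n_i\geq 2q/p$ for all $i$ and $n_i>\min\{3,p-1\}\,q/p$ for some $i$.\\
If $p=2$ and $V$ is free, then $\beta(V)\geq t(q,k)-1$ for every $P$.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{lbthm} with the case $G=P$ of Theorem~\ref{general}.
\end{proof}

Thus the bound is optimal for all $p$, $q$ and $k$. For $q=p$, case (b) is the formula from \cite{fssw} quoted above. For odd $p$, the Noether number of the regular representation depends only on the order of the group: it is $2p-3$ for order $p$, and $3p^2-3p-2$ for both groups of order $p^2$. For the cyclic group of order $2^r$ with $r\geq2$, it is $(2r+1)2^{r-2}$. We do not determine the exact value for arbitrary modules, nor for the free modules of non-cyclic $2$-groups. For the latter, the theorem leaves two possibilities when $k\geq2$.

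The upper bound extends to all finite groups. Define
$$\lambda(V):=\max\ \sum_{i=1}^s\left(|M_i|-|M_{i-1}|\right)\dim(V^{M_i}),$$
where the maximum is over all chains of subgroups $1=M_0<M_1<\cdots<M_s=P$.

\begin{theorem}\label{general}
Suppose that $P$ is a Sylow $p$-subgroup of $G$, that $V$ is an $\field G$-module and that $k:=\dim(V^P)$. Then
$$\beta(V)\leq\max\{|G|,\ |G|-2+\lambda(V)\}\quad\text{and}\quad\beta(V)\leq|G|-q+b(q,k).$$
\end{theorem}
\begin{proof}
This follows from Theorem~\ref{ubthm}, Lemma~\ref{sylow} and Theorem~\ref{reduction}, since $b(q,k)\geq q$.
\end{proof}

If $V$ is faithful of dimension $n$, then $\lambda(V)\leq(n-1)(q-1)$. Hence
$$\beta(V)\leq\max\{|G|,\ |G|-2+(n-1)(q-1)\},$$
which sharpens the bound $n(|G|-1)$. We also obtain the exact rate of growth for the vector invariants of any regular representation.

\begin{corollary}\label{rate}
Suppose that $P$ is a Sylow $p$-subgroup of $G$, and define $\Lambda:=r|G|(p-1)/p$. The sum of $m$ copies of $\field G$ satisfies
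$$(m-1)\Lambda<\beta(m\,\field G)\leq m\Lambda+|G|.$$
\end{corollary}
\begin{proof}
Refining a chain does not decrease the sum defining $\lambda$, so $\lambda(m\,\field G)=m\Lambda$. Now apply Theorem~\ref{general} and Lemma~\ref{slope}.
\end{proof}

The relations behind our upper bounds are variants of the identity of Benson used in \cite{fogarty} (see also \cite[\S3.8]{dk}) and of the polynomial $F$ of \cite[\S3]{fssw}. As in \cite{fssw} and \cite{sezer}, we first bound the top degree of the coinvariants. The passage from there to the Noether number uses division by norms, as in Hughes \& Kemper \cite{hk}, and depends on a regularity theorem of Symonds \cite{sy-mod}. Section~\ref{ubsec} was also guided by the work of Conca \& Herzog \cite{ch} on products of linear ideals.

We write $\Tr_Y^X$ for the relative transfer and $\Tr^X$ for $\Tr_1^X$. The {\it Hilbert ideal} $\hilb$ is the ideal of $S$ generated by the homogeneous invariants of positive degree, and $S/\hilb$ is the ring of {\it coinvariants}. The top degree of a graded vector space is denoted by $\td$. A {\it functional of degree $d$} is a linear map $S_d\to\field$.

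\section{Lower bounds}\label{lbsec}

Our aim in this section is the following result.

\begin{theorem}\label{lbthm}
In cases (a) and (b) of Theorem~\ref{main}, $\beta(V)\geq b(q,k)$. If $p=2$ and $V$ is free of rank $k$, then $\beta(V)\geq t(q,k)-1$.
\end{theorem}

Assume that $V$ is free or is as in case (b). Choose a central subgroup $K=\langle\tau\rangle$ of $P$ of order $p$. Define $U:=V^K$, $u:=\dim(U)$ and $\nu:=\min\{3,p-1\}$. Then $U$ is a free $\field(P/K)$-module of rank $k$, so $u=kq/p$. Moreover, $U\subseteq(\tau-1)V$ and $(\tau-1)^\nu V\neq0$.

Since $(\tau-1)^\nu V$ is a non-zero submodule, there is $v\in V$ such that $v_0:=(\tau-1)^\nu v$ is non-zero and fixed by $P$. Define $v_1:=(\tau-1)^{\nu-1}v$ and $W:=U\oplus\field v_1$. For $g\in P$ we have $(\tau-1)(gv_1-v_1)=0$, so $W$ is a submodule. Extend $v_0$ to a basis of $U$, adjoin $v_1$, and take the dual basis $x,z,y_1,\ldots,y_{u-1}$ of $W^*$, with $x$ dual to $v_1$ and $z$ dual to $v_0$. Then $x$ is fixed by $P$, the $y_i$ are fixed by $K$, and $\tau z=z-x$.

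Define $E:=\field[W]/(x^{p-1})$, and let $A:=\field[z^p,y_1^p,\ldots,y_{u-1}^p]$ be the subalgebra of $E$ generated by the $p^{th}$ powers of linear forms. The group $P/K$ freely permutes a basis of $U^*$, and $A$ is the polynomial algebra on the $p^{th}$ powers of this basis. Thus $A$, with its action of $P/K$, is a copy of $\field[U]$ with the degrees multiplied by $p$.

\begin{lemma}\label{restrict}
The image of $S^K$ in $E$ is contained in $A$.
\end{lemma}
\begin{proof}
We may assume that $\field$ is infinite. For $f\in S^K$ and $a\in U$, the polynomial $w\mapsto f(a+w)$ on $V$ is $K$-invariant, and so are its homogeneous components $f_{a,j}$. The linear form $f_{a,1}$ vanishes on $(\tau-1)V$, and hence on $U$. Therefore all partial derivatives of $f|_U$ are zero, and $f|_U$ is a polynomial in the $p^{th}$ powers of the variables.

It remains to show that $f_{a,j}(v_1)=0$ for $1\leq j\leq p-2$. For $p=2$ there is nothing to prove, and for $p=3$ we have $v_1\in(\tau-1)V$. For $p\geq5$, the vector $v$ generates a four dimensional indecomposable $\field K$-module, and $v_1$ lies in its two dimensional submodule. Sezer \& Shank \cite[Theorem~4.2]{se-sh} show that the Hilbert ideal of the four dimensional module is $(X_1,X_2^2,X_2X_3^{p-3},X_3^{p-1},X_4^p)$, where $X_1,\ldots,X_4$ are coordinates and the two dimensional submodule is defined by $X_1=X_2=0$. Thus the invariants of degree $1,\ldots,p-2$ vanish at $v_1$.
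\end{proof}

As an $A$-module, $E$ is free on the monomials dividing $x^{p-2}(zy_1\cdots y_{u-1})^{p-1}$. This monomial has degree
$$\delta:=u(p-1)+p-2.$$
Let $\rho:E\to A$ be the map taking its coefficient. We also write $\rho$ for the induced surjections from $\field[W]$ and $S$ to $A$. The $A$-linear maps $E\to A$ which lower degrees by $\delta$ are the scalar multiples of $\rho$. A $p$-group acts trivially on a line, so $\rho$ is $P$-equivariant. Note that
\begin{equation}\label{recursion}
t(q,k)=p\,t(q/p,k)+\delta,\qquad\text{where } t(1,k):=0.
\end{equation}
When $p=2$, $k=1$ and $q\geq8$, the same recursion holds for $b$.

\begin{lemma}\label{functional}
Suppose that $V$ is free. There is a non-zero $P$-invariant functional of degree $t(q,k)$ which vanishes on $\hilb$ and on $S^K$. If $p=2$, $k=1$ and $P$ is cyclic, then the coinvariants are non-zero in degree $5$ for $q=4$, and there is such a functional of degree $b(q,1)$ for $q\geq8$.
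\end{lemma}
\begin{proof}
Suppose that the coinvariants of $P/K$ on $U$ are non-zero in degree $d$. Since $P$ is a $p$-group, there is a non-zero invariant linear map $\phi':A_{pd}\to\field$ which vanishes on $A_+^PA$. By Lemma~\ref{restrict}, $\rho(\hilb)\subseteq A_+^PA$ and $\rho(S^K)=0$. Thus $\phi'\circ\rho$ is a functional of degree $pd+\delta$ with the required properties. Induction and (\ref{recursion}) now prove everything except the claim for $q=4$.

This case is the example of Bertin \cite{bertin}, and we check it directly. Let $\sigma$ generate $P$, and let $\xi_0,\ldots,\xi_3$ be variables permuted cyclically by $\sigma$. An orbit sum which is not a transfer is a polynomial in $\xi_0\xi_2+\xi_1\xi_3$ and $N:=\xi_0\xi_1\xi_2\xi_3$. Work modulo $\xi_0+\xi_1+\xi_2+\xi_3$, and put $Y:=\xi_0+\xi_1$ and $X:=\xi_0+\xi_2$. Then $\xi_0\xi_2+\xi_1\xi_3=Y^2+XY$. Every transfer has the form $X(\sigma-1)f$ with $f\in\field[X,Y,\xi_0^2+X\xi_0]$, and so lies in $(X^2,XY^2)$. Hence the coinvariants map onto $\field[X,Y,\xi_0]/(X^2,Y^2+XY,N)$, a complete intersection of top degree $5$.
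\end{proof}

\begin{lemma}\label{indec}
Suppose that $V$ is free and that $\phi$ is a non-zero $P$-invariant functional of degree $d>0$ which vanishes on $\hilb$. Assume either that $p\nmid d$, or that $P$ is cyclic and $\phi$ vanishes on $S^K$. Then $S^P$ contains an indecomposable transfer of degree $d$.
\end{lemma}
\begin{proof}
Use variables which are freely permuted by $P$. A monomial with non-trivial stabiliser has degree divisible by $p$, and is fixed by $K$ if $P$ is cyclic. Hence $\phi$ vanishes on all such monomials of degree $d$. Define $\phi^\sharp:S_d^P\to\field$ by sending the orbit sum of a monomial $\mu$ to $\phi(\mu)$. Then $\phi^\sharp\circ\Tr^P=\phi\neq0$, and it suffices to show that $\phi^\sharp$ vanishes on any product of two orbit sums of positive degree.

If one factor is a transfer, then the product lies in $\Tr^P(\hilb)$, on which $\phi^\sharp$ vanishes. Otherwise $p\mid d$, so $P$ is cyclic and the product is a combination of monomials fixed by $K$. Again $\phi^\sharp$ vanishes.
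\end{proof}

\begin{proof}[Proof of Theorem~\ref{lbthm}]
First suppose that $V$ is free. If $p$ is odd, then either $P$ is cyclic, or $r\geq2$ and $t(q,k)\equiv-2\pmod p$. Thus Lemmas~\ref{functional} and~\ref{indec} give an indecomposable transfer of degree $t(q,k)$. If $p=2$ and $P$ is cyclic, they give one of degree $b(q,k)$, unless $(q,k)=(2,1)$. In that case the invariants are polynomial with generators of degrees $1$ and $2=b(2,1)$. If $p=2$ and $r\geq2$, then $t(q,k)-1$ is odd. The coinvariants are non-zero in this degree, since they are non-zero in degree $t(q,k)$, and so Lemma~\ref{indec} applies for every $P$.

It remains to treat case (b) for odd $p$. For $r=1$ this is \cite[Proposition~1.1]{fssw}, so assume $r\geq2$. Then $p\mid u$, and $\delta\equiv t(q,k)\equiv-2\pmod p$.

The ring $T:=\field[W]^K$ is the polynomial algebra on $x$, the $y_i$ and $Z:=z^p-x^{p-1}z$. The ring $\field[W]$ is free over $T$ on $1,z,\ldots,z^{p-1}$. We have $\Tr^K(z^{p-1})=-x^{p-1}$, while both $\Tr^K$ and $\rho$ vanish on $z^iT$ for $i<p-1$. Hence there is a well-defined $P$-equivariant map
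$$\theta:x^{p-1}T\to A,\qquad\theta(\Tr^K(f)):=\rho(f),$$
which lowers degrees by $\delta$. If $f\in S^P$ is homogeneous of degree prime to $p$, then $f|_W\in x^{p-1}T$ by Lemma~\ref{restrict}. We then write $\theta(f)$ for $\theta(f|_W)$, an element of $A^P$.

We claim that $\theta(f)=0$ for $f\in S^P_\delta$. Write $f|_W=x^{p-1}h$. Then $h\in T^P$ has degree $j:=u(p-1)-1$, which is prime to $p$. The module $W$ has $k$ Jordan blocks, so $W/\field v_0$ is an $\field(P/K)$-module of dimension $kq/p$ generated by $k$ elements. It is therefore free. Filtering $T_j$ by the degree in $Z$ gives quotients isomorphic to homogeneous components of $\field[W/\field v_0]$ of degree prime to $p$. These are free over $\field(P/K)$, and hence so is $T_j$. Thus $h=\Tr_K^P(h')$ for some $h'\in T_j$. Since $\theta(x^{p-1}h')$ is a scalar, $\theta(f)=|P:K|\,\theta(x^{p-1}h')=0$, as claimed.

Now suppose that $f_1,f_2\in S^P_+$ are homogeneous and that $f_1f_2$ has degree $t(q,k)$. We may assume that $p\nmid\deg(f_1)$. Then $\theta(f_1f_2)=\theta(f_1)\overline{f_2}$, where $\overline{f_2}\in A^P_+$ is the image of $f_2$ in $E$. By the claim, $\theta(f_1)\in A^P_+$. Thus $\theta$ takes decomposables of degree $t(q,k)$ to decomposables of $A^P$. By the free case, there is $a\in A$ of degree $p\,t(q/p,k)$ with $\Tr_K^P(a)$ indecomposable in $A^P$. Choose $f\in S$ of degree $t(q,k)$ with $\rho(f)=a$. Then $\theta(\Tr^P(f))=\Tr_K^P(a)$, so $\Tr^P(f)$ is indecomposable.
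\end{proof}

The device of adding a regular summand in the next proof is known; compare \cite{cd}.

\begin{lemma}\label{slope}
In the notation of Corollary~\ref{rate}, $\beta(m\,\field G)>(m-1)\Lambda$.
\end{lemma}
\begin{proof}
We may assume $m>1$. The module $V:=(m-1)\field G$ is free of rank $(m-1)|G|/q$ over $\field P$. By Lemma~\ref{functional}, the coinvariants of $P$, and hence those of $G$, are non-zero in degree $d:=(m-1)\Lambda$. The invariants of $V\oplus\field G$ which are linear in the second summand form the $S^G$-module $(S\otimes\field G)^G\cong S$. Under this isomorphism the decomposables correspond to the Hilbert ideal of $G$. Thus there is an indecomposable invariant of degree $d+1$.
\end{proof}

\section{An upper bound for the coinvariants}\label{ubsec}

In this section $V$ is an arbitrary $\field P$-module and $k:=\dim(V^P)$. For $M\leq P$, let $I_M$ be the ideal of the subspace $V^M$. It is generated by the linear forms $gw-w$ with $w\in V^*$ and $g$ in any generating set of $M$. For a subset $C\subseteq P$ and $w\in V^*$, define
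$$n_C(w):=\prod_{g\in C}(gw-w).$$
Observe that
\begin{equation}\label{power}
n_C(w)\equiv(gw-w)^{|C|}\pmod{I_M}\qquad\text{if } C\subseteq Mg.
\end{equation}
Suppose that $X$ is the union of distinct right cosets $C_1,\ldots,C_j$ of a subgroup $L$. Let $Q_L(X)$ be the ideal generated by all products $n_{C_1}(w_1)\cdots n_{C_j}(w_j)$ with $w_i\in V^*$, and put $Q_L(\emptyset):=S$. If $L\leq M$ and $X$ is a union of right cosets of $M$, then $Q_M(X)\subseteq Q_L(X)$.

Let $\fq$ be the ideal generated by the $Q_L(P\setminus L)$, for all proper subgroups $L$ of $P$, and by the norms $\prod_{g\in P}gw$ for $w\in V^*$. We will see in Lemma~\ref{relations} that $\fq\subseteq\hilb$.

\begin{theorem}\label{ubthm}
$\td(S/\fq)\leq\min\{q-2+\lambda(V),\ b(q,k)\}$.
\end{theorem}

The algebra $S$ acts on functionals by $(f\phi)(h):=\phi(fh)$, lowering the degree by $\deg(f)$. Thus $\td(S/\fq)$ is the largest degree of a non-zero functional annihilated by $\fq$. For subgroups $L<M\leq P$, we say that a functional $\psi$ has {\it type} $(L,M)$ if
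$$\fq\psi=0,\qquad Q_L(P\setminus M)\psi\neq0,\qquad I_M\,Q_L(P\setminus M)\psi=0.$$
We will move up a chain of subgroups, controlling the degree lost at each step.

\begin{lemma}\label{start}
Suppose that $\phi\neq0$ and $\fq\phi=0$. Then there are a subgroup $M\neq1$ and a functional $\psi$ of type $(1,M)$ with $\deg(\phi)-\deg(\psi)\leq|M|-2$.
\end{lemma}
\begin{proof}
Choose $X\subseteq P\setminus\{1\}$ maximal subject to $Q_1(X)\phi\neq0$, and let $M$ be generated by $P\setminus X$. Since $Q_1(P\setminus\{1\})\subseteq\fq$, we have $M\neq1$ and $|X\cap M|\leq|M|-2$. By maximality, $I_MQ_1(X)\phi=0$. Since $Q_1(X)=Q_1(P\setminus M)Q_1(X\cap M)$, we may take $\psi:=f\phi$ for a suitable generator $f$ of $Q_1(X\cap M)$.
\end{proof}

The next lemma provides the saving which makes the final bound sharp.

\begin{lemma}\label{saving}
Suppose that $L<M$, that $C=Mg\neq M$, and that $\chi$ is a functional with $Q_M(C)\chi=0$ and $I_MQ_L(C)\chi=0$. Let $y_i=gw_i-w_i$, for $1\leq i\leq c$, be a basis for the image of $(g-1)V^*$ in $S/I_M$. If $\mu$ is a monomial in the $y_i$ with $\mu\,Q_L(C)\chi\neq0$, then
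$$\deg(\mu)\leq c(|M|-1)-\min\{|M|,\ c(|M|-|L|)\}.$$
\end{lemma}
\begin{proof}
Let $C_1,\ldots,C_\ell$ be the right cosets of $L$ in $C$, so that $\ell=|M:L|$. Write $\mu=\mu_0\,y_{i_1}^{|L|}\cdots y_{i_a}^{|L|}$, where all exponents in $\mu_0$ are less than $|L|$. If $a=0$, then $\deg(\mu)\leq c(|L|-1)$ and we are done. Assume $a\geq1$, and for $u_1,\ldots,u_{\ell+a}\in V^*$ define
$$F(u_1,\ldots,u_{\ell+a}):=\prod_{j=1}^{\ell}n_{C_j}(u_j)\prod_{j=\ell+1}^{\ell+a}(gu_j-u_j)^{|L|}\cdot\chi.$$
Since $\mu\,Q_L(C)\chi\neq0$, the function $F$ is not identically zero.

As $I_M$ annihilates $Q_L(C)\chi$, the factors of the second product matter only modulo $I_M$. By (\ref{power}), we may replace the last of them by $n_{C_j}(u_{\ell+a})$ for any $j\leq\ell$. Therefore $F$ is unchanged by interchanging $u_j$ and $u_{\ell+a}$. It follows that $F$ is symmetric in all of its arguments. In the last argument, $F$ is additive, is semilinear with respect to $|L|^{th}$ powers of scalars, and vanishes when $gu_{\ell+a}-u_{\ell+a}\in I_M$. By symmetry the same holds in each argument. Hence $F$ is non-zero for some choice of arguments from $\{w_1,\ldots,w_c\}$.

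On the other hand, $F$ vanishes whenever $\ell$ of its arguments are equal, because $\prod_jn_{C_j}(w)=n_C(w)\in Q_M(C)$. Thus $\ell+a\leq c(\ell-1)$, and
$$\deg(\mu)\leq c(|L|-1)+|L|\big(c(\ell-1)-\ell\big)=c(|M|-1)-|M|.\qedhere$$
\end{proof}

\begin{lemma}\label{step}
Suppose that $\psi$ has type $(L,M)$ with $M\neq P$. Then there are a subgroup $M'>M$, an element $g\in M'\setminus M$ and a functional $\psi'$ of type $(M,M')$ such that
$$\deg(\psi)-\deg(\psi')\leq|M'|-|M|+e(|M|-1)-\min\{|M|,\ c(|M|-|L|)\},$$
where $e:=\dim(V^M/V^{M'})$ and $c:=\dim(V^M/V^{\langle M,g\rangle})$.
\end{lemma}
\begin{proof}
For a set $\mathcal C$ of right cosets of $M$ in $P\setminus M$, define
$$\fb_{\mathcal C}:=\prod_{C\in\mathcal C}Q_M(C)\prod_{C\notin\mathcal C}Q_L(C)\ \subseteq\ Q_L(P\setminus M).$$
Here and below, $C$ ranges over the right cosets of $M$ other than $M$. We have $\fb_\emptyset\psi\neq0$. Choose $\mathcal C$ maximal subject to $\fb_{\mathcal C}\psi\neq0$, and write $\fb:=\fb_{\mathcal C}$. Since $Q_M(P\setminus M)\subseteq\fq$, some coset lies outside $\mathcal C$. Let $M'$ be generated by $M$ and the cosets outside $\mathcal C$.

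The ideal $I_M$ annihilates $\fb\psi$. By maximality, so does $Q_M(C)$ for each $C\notin\mathcal C$. Since $|M|$ is a power of $p$, it follows from (\ref{power}) that $y^{|M|}\fb\psi=0$ for every linear form $y\in I_{M'}$.

Fix a coset $C_0=Mg\notin\mathcal C$ and choose $y_1,\ldots,y_c$ as in Lemma~\ref{saving}. Extend these to linear forms $y_1,\ldots,y_e$ which generate $I_{M'}$ modulo $I_M$. Let $\mu$ be a monomial in $y_1,\ldots,y_e$ of largest degree subject to $\mu\fb\psi\neq0$. Then $I_{M'}\mu\fb\psi=0$.

Write $\mu=\mu'\mu''$, where $\mu'$ involves only $y_1,\ldots,y_c$ and $\mu''$ involves only the other variables. Then $\deg(\mu'')\leq(e-c)(|M|-1)$. Write $\fb=Q_L(C_0)\fb'$, where $\fb'$ is the product of the remaining factors. Choose a functional $\chi\in\mu''\fb'\psi$ with $\mu'Q_L(C_0)\chi\neq0$. We have $I_MQ_L(C_0)\chi=0$, and $Q_M(C_0)\chi=0$ by the maximality of $\mathcal C$. Lemma~\ref{saving} bounds $\deg(\mu')$, and we obtain
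$$\deg(\mu)\leq e(|M|-1)-\min\{|M|,\ c(|M|-|L|)\}.$$

Finally, every coset in $P\setminus M'$ belongs to $\mathcal C$. Hence $\fb=Q_M(P\setminus M')\fb''$ for an ideal $\fb''$ generated in degree $|M'|-|M|$. Choose a generator $f$ of $\fb''$ with $Q_M(P\setminus M')f\mu\psi\neq0$, and take $\psi':=f\mu\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ubthm}]
Let $\phi$ be a non-zero functional of degree $d$ annihilated by $\fq$. Apply Lemma~\ref{start}, and then apply Lemma~\ref{step} repeatedly. This produces a chain $1=M_0<\cdots<M_s=P$ and a functional $\psi$ of type $(M_{s-1},P)$. This functional is non-zero and is annihilated by $I_P$ and by the norms. The norm of $w$ is congruent to $w^q$ modulo $I_P$, so $\deg(\psi)\leq k(q-1)$.

Write $m_i:=|M_i|$ and $d_i:=\dim(V^{M_i})$. For $i\geq2$, let $c_i$ be the value of $c$ in the step from $M_{i-1}$ to $M_i$, and put $\epsilon_i:=\min\{m_{i-1},c_i(m_{i-1}-m_{i-2})\}$. Adding up the degrees gives
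\begin{align*}
d&\leq m_1-2+\sum_{i=2}^s\big(m_i-m_{i-1}+(m_{i-1}-1)(d_{i-1}-d_i)-\epsilon_i\big)+(q-1)d_s\\
&=q-2+\sum_{i=1}^s(m_i-m_{i-1})d_i-\sum_{i=2}^s\epsilon_i.
\end{align*}
In particular, $d\leq q-2+\lambda(V)$.

For the other bound, embed $V$ in its injective hull, which is free of rank $k$. Restriction is a surjection of polynomial algebras which takes the ideal $\fq$ of the hull onto the ideal $\fq$ of $V$. We may therefore assume that $V$ is free. Then $d_i=kq/m_i$ and $c_i\geq kq(1-1/p)/m_{i-1}$. Hence $c_i\geq2$, and so $\epsilon_i=m_{i-1}$, except when $p=2$, $k=1$ and $m_{i-1}=q/2$. If the exception does not occur, then
$$d\leq\Sigma(m_0,\ldots,m_s):=q-2+kq\sum_{i=1}^s\left(1-\frac{m_{i-1}}{m_i}\right)-\sum_{i=1}^{s-1}m_i.$$
Inserting a power $n$ of $p$ between consecutive terms $m<m'$ of the sequence increases $\Sigma$ by
\begin{equation}\label{insert}
kq\left(1-\frac mn\right)\left(1-\frac n{m'}\right)-n\ \geq\ kq\left(1-\frac1p\right)^2-n.
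\end{equation}
Since $n\leq q/p$, this is non-negative when $p>2$ or $k>1$. In these cases $d\leq\Sigma(1,p,p^2,\ldots,q)=t(q,k)$.

Suppose that $p=2$ and $k=1$. If $q=2$, then $d\leq\Sigma(1,2)=1$, so assume $q\geq4$. If $m_{s-1}=q/2$, then $\epsilon_s=m_{s-1}-m_{s-2}$, so $d\leq\Sigma(m_0,\ldots,m_s)+m_{s-2}$. By the left side of (\ref{insert}), this is the value of $\Sigma$ on the sequence with $q/2$ deleted. In every case, therefore, $d$ is bounded by the value of $\Sigma$ on a sequence omitting $q/2$. Since (\ref{insert}) is non-negative for $n\leq q/4$,
$$d\leq\Sigma(1,2,\ldots,q/4,q)=t(q,1)+q/4.\qedhere$$
\end{proof}

\section{An upper bound for the Noether number}\label{nnsec}

Now let $P$ be a Sylow $p$-subgroup of $G$ and let $V$ be an $\field G$-module. For $X\leq G$, define $D(X)$ to be the set of $f\in S^X$ with the following property: for every $p$-subgroup $L\leq X$, the restriction $f|_{V^L}$ is a polynomial in $|L|^{th}$ powers of linear forms. This is a graded subalgebra of $S^X$, and $gD(X)=D(gXg^{-1})$. Let $\fh(X)$ be the ideal of $S$ generated by the homogeneous elements of $D(X)$ of degree $1,\ldots,|X|$.

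\begin{lemma}\label{relations}
If $Y\leq X$, then $\Tr_Y^X(D(Y))\subseteq D(X)$. Furthermore, $\fq\subseteq\fh(P)$.
\end{lemma}
\begin{proof}
Suppose that $f\in D(Y)$ and that $L\leq X$ is a $p$-subgroup. Then $L$ permutes the cosets $gY$ in $X$, and the restriction of $gf$ to $V^L$ is constant along each orbit. Non-trivial orbits therefore contribute zero to the restriction of $\Tr_Y^X(f)$. If $gY$ is fixed, then $L\leq gYg^{-1}$, and the restriction of $gf$ has the required form. This proves the first statement.

For $M\leq P$ and $w\in V^*$, the coefficients of the polynomial $\prod_{m\in M}(mw-\zeta)$ in an indeterminate $\zeta$ lie in $D(M)$. Indeed, on $V^L$ with $L\leq M$, the factors agree along right cosets of $L$. In particular, the norms lie in $\fh(P)$.

Suppose that $M<P$, that $C_j=Mg_j$ are the right cosets other than $M$, and that $w_j\in V^*$. Define
$$\Phi:=\prod_j\prod_{m\in M}(mg_jw_j-\zeta_j).$$
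This is a polynomial in indeterminates $\zeta_j$ with coefficients in $D(M)$. Apply $\Tr_M^P$ to the coefficients. Those of degree zero become zero, since $p$ divides $|P:M|$, and the others become elements of $\fh(P)$. Now substitute $\zeta_j=w_j$. If $h\notin M$, then $h^{-1}=mg_j$ for some $m$ and $j$, so $h\Phi$ acquires the factor $w_j-w_j=0$. Only the trivial coset contributes to the transfer, and therefore $\prod_jn_{C_j}(w_j)\in\fh(P)$.
\end{proof}

\begin{lemma}\label{sylow}
$\td(S/\fh(G))\leq|G|-q+\td(S/\fq)$.
\end{lemma}
\begin{proof}
Let $g_1,\ldots,g_m$ represent the left cosets of $P$ in $G$, and let $f_1,\ldots,f_m\in D(P)$ be homogeneous of degrees between $1$ and $q$. For each $i$ we have $\prod_j(g_jf_j-g_if_j)=0$. Expanding and summing over $i$ gives Benson's identity
$$\sum_{J\subseteq\{1,\ldots,m\}}(-1)^{|J|}\,\Tr_P^G\Big(\prod_{j\in J}f_j\Big)\prod_{j\notin J}g_jf_j=0.$$
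The term with $J=\emptyset$ is $m\prod_jg_jf_j$, and $m$ is invertible. The other terms lie in $\fh(G)$ by Lemma~\ref{relations}. Thus $\prod_jg_j\fh(P)\subseteq\fh(G)$.

If $\mathfrak a$ and $\fb$ are homogeneous ideals and $\mathfrak a$ is generated in degrees at most $q$, then $\td(\mathfrak a/\mathfrak a\fb)\leq q+\td(S/\fb)$. By induction on the number of factors, $\td(S/\fh(G))\leq(m-1)q+\td(S/\fh(P))$. Finally, $\fq\subseteq\fh(P)$.
\end{proof}

Fix a subgroup $L\leq P$, and put $e:=\dim(V^L)$. Choose $z_1,\ldots,z_e\in V^*$ restricting to a basis of $(V^L)^*$, and let $S'$ be the subalgebra generated by the linear forms in $I_L$. Then $S=S'[z_1,\ldots,z_e]$, and $N_i:=\prod_{g\in L}gz_i$ is a monic polynomial of degree $|L|$ in $S'[z_i]$. Define $R:=\field[N_1,\ldots,N_e]$. Let $B$ be the $\field L$-submodule of $S$ consisting of the polynomials of degree less than $|L|$ in each $z_i$. Division by the $N_i$ gives isomorphisms of $\field L$-modules
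\begin{equation}\label{division}
I_L^j\cong R\otimes(B\cap I_L^j)\qquad\text{for all } j\geq0,
\end{equation}
where $I_L^0:=S$.

For an $\field L$-module $Y$, define $Y^{[L]}:=Y^L/\sum_{L'<L}\Tr_{L'}^L(Y^{L'})$. We need two known facts about the graded ring $S^{[L]}$.
\begin{itemize}
\item[(i)] The restriction map $S^{[L]}\to\field[V^L]$ has nilpotent kernel (Fleischmann \cite{fl-trace}; see also \cite[Theorem~3.1]{sy-mod}).
\item[(ii)] The Castelnuovo--Mumford regularity of $S^{[L]}$ is at most zero (Symonds \cite[Proposition~4.4]{sy-mod}, applied to the functor $Y\mapsto Y^{[L]}$).
\end{itemize}

\begin{lemma}\label{brauer}
$\td(B^{[L]})\leq e(|L|-1)$.
\end{lemma}
\begin{proof}
By (\ref{division}), $S^{[L]}\cong R\otimes B^{[L]}$. The $N_i$ restrict to a homogeneous system of parameters on $V^L$, so (i) shows that $B^{[L]}$ is finite dimensional. Thus $S^{[L]}$ is a finite free module over a polynomial algebra on $e$ generators of degree $|L|$. Its regularity is therefore $\td(B^{[L]})-e(|L|-1)$, and the result follows from (ii).
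\end{proof}

\begin{theorem}\label{reduction}
$\beta(V)\leq\max\{|G|,\ \td(S/\fh(G))\}$.
\end{theorem}
\begin{proof}
Let $d$ exceed the right hand side, and let $\mathcal D$ be the set of homogeneous elements of $D(G)$ of degree $1,\ldots,|G|$. We claim that, for each $L\leq P$,
\begin{equation}\label{claim}
S^L_d\ \subseteq\ \mathcal D\,S^L+\sum_{L'<L}\Tr_{L'}^L(S^{L'}),
\end{equation}
where $\mathcal D\,S^L$ is the ideal of $S^L$ generated by $\mathcal D$. Since $d>|G|$, the map $\Tr_L^G$ takes the elements of degree $d$ in this ideal to decomposables. Given the claim, induction on $|L|$ shows that $\Tr_L^G(S_d^L)$ consists of decomposables. As $\Tr_P^G(S_d^P)=S_d^G$, this proves the theorem.

We prove (\ref{claim}) for the elements of $(I_L^j)^L$ of degree $d$, by descending induction on $j$. For $j>d$ there is nothing to prove. By (\ref{division}), it is enough to consider a product $ah$ of homogeneous elements $a\in R$ and $h\in(B\cap I_L^j)^L$. If $\deg(h)>e(|L|-1)$, then by Lemma~\ref{brauer}, $h$ is a sum of transfers from proper subgroups, and so is $ah$. We may therefore assume that
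$$\deg(a)>\td(S/\fh(G))-e(|L|-1).$$

Use a bar to denote restriction to $V^L$. Then $R$ maps isomorphically to $\overline R=\field[\overline z_1^{\,|L|},\ldots,\overline z_e^{\,|L|}]$, and $\overline{\mathcal D}\subseteq\overline R$ by the definition of $D(G)$. The ring $\field[V^L]/\overline{\mathcal D}\,\field[V^L]$ is a quotient of $S/\fh(G)$. It is also free over $\overline R/\overline{\mathcal D}\,\overline R$, on a basis whose top degree is $e(|L|-1)$. Hence $\overline a\in\overline{\mathcal D}\,\overline R$. In other words, $a=\sum_iF_ia_i+a'$ with $F_i\in\mathcal D$, $a_i\in R$ and $a'\in S^L\cap I_L$. Then $\sum_iF_ia_ih\in\mathcal D\,S^L$, while $a'h\in(I_L^{j+1})^L$ is covered by the induction hypothesis.
\end{proof}

\end{document}
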